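\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tE}{{\widetilde{\mathcal E}}}
\newcommand{\f}{\frac}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title[Sharp boundary Gauss--Lucas theorems]{Sharp boundary Gauss--Lucas theorems\\ for locally inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

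\begin{document}

\begin{abstract}
Let $f$ be a holomorphic self-map of the disk that is unimodular on a subset $\E$ of the circle and has derivative in the Smirnov class. Dyakonov gave conditions under which a boundary singularity of the inner factor of $f$ is also one for the inner factor of $f'$. We remove his hypotheses on the separate canonical factors of $f$, and replace his thickness and tangency assumptions by a weaker condition with the best possible constant. We also obtain criteria that involve only $\E$ and the zeros of $f$. One comes from a hyperbolic perpendicular bisector theorem and applies to every $\E$. Another, for an arc $\E$, is both necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction and results}

When do the zeros of a bounded holomorphic function force its derivative to have an inner factor? For polynomials, there are two classical ways of locating critical points from zeros. The Gauss--Lucas theorem places all of them in the convex hull of the zeros. The perpendicular bisector theorem, a consequence of Grace's apolarity theorem (see \cite{RS}), says that if $P(a)=P(b)$ with $a\ne b$, then $P$ has a critical point in each closed half-plane bounded by the bisector of $[a,b]$. Walsh \cite{W} carried the first result over to finite Blaschke products, and Dyakonov \cite{D2} found a boundary version for functions that are unimodular on a part of the circle. We shall bring Dyakonov's theorem to a sharp form, and show that the second classical result has a counterpart in this setting too.

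We begin with some notation; see \cite{G} for background. Let $\D$ be the unit disk, $\T$ its boundary, and $m$ the normalized Lebesgue measure on $\T$. We write $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$ and $d\om_z=P_z\,dm$, and denote Poisson integrals by $P[\,\cdot\,]$. The \emph{boundary spectrum} $\si(I)$ of an inner function $I$ is the set of points of $\T$ across which $I$ has no analytic continuation. By a \emph{self-map} we mean a nonconstant holomorphic function $f:\D\to\D$. Given a measurable set $\E\subset\T$, we put $\tE=\T\setminus\E$ and let $\cS(\E)$ be the class of self-maps $f$ such that $|f|=1$ a.e.\ on $\E$ and $f'$ lies in the Smirnov class $\cN^+$. For such an $f$, we always write
$$f=BSF$$
for the factorization into a Blaschke product, a singular inner function and an outer function, and we let $J$ stand for the inner factor of $f'$.

The main theorem of \cite{D2} reads as follows. \emph{Suppose that $f\in\cS(\E)$ and that each of $B'$, $S'$, $F'$ is in $\cN^+$. Then $\si(J)$ contains $\si(S)$, the points of $\si(B)$ that are interior to $\E$ up to a null set, and every $\ze\in\T$ that is the limit of a thick sequence of zeros $\{z_n\}$ with}
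\begin{equation}\label{eqn:old}
\om_{z_n}(\tE)\log\f1{1-|z_n|}\to0\qquad\text{and}\qquad\int_{\tE}\log|f'|\,d\om_{z_n}\to0.
\end{equation}
A sequence is called \emph{thick} if its Blaschke product $b$ has $\liminf(1-|z_n|^2)|b'(z_n)|<1$. Sharper conditions were asked for in \cite[Problem 5]{D3}. Since then, Ivrii \cite{I1,I2} has described the factors $J$ that arise when $f$ is inner, but we know of no later improvement for $\E\ne\T$.

Our criterion compares two numbers attached to a zero $a$ of $f$. The first, $\tau(a)\in[0,\infty]$, is defined by
$$\f{\tau(a)}{\sinh\tau(a)}=(1-|a|^2)|B'(a)|,$$
and measures how closely the other zeros surround $a$. The second is
$$\kappa(a):=\int_{\tE}\log\f{P_a}{|f'|}\,d\om_a.$$
A quotient with denominator $\infty$ is understood to be $0$.

\begin{thm}\label{thm:main}
Let $\E\subset\T$ be measurable and let $f\in\cS(\E)$.

{\rm (a)} The singular factor $S$ divides $J$. In particular, $\si(S)\subset\si(J)$.

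{\rm (b)} If $\ze\in\T$ is the limit of a sequence $\{z_n\}$ of zeros of $f$ such that
\begin{equation}\label{eqn:new}
\lim_{n\to\infty}\f{\om_{z_n}(\tE)}{\tau(z_n)}=0\qquad\text{and}\qquad
\liminf_{n\to\infty}\f{\kappa(z_n)}{\tau(z_n)}<1,
\end{equation}
then $\ze\in\si(J)$.
\end{thm}

Both conditions in \eqref{eqn:new} are sharp. Example 1 in Section 5 shows that, for any $c>0$, the derivative $f'$ may be outer while $\om_{z_n}(\tE)\to0$ and both $\kappa(z_n)$ and $\tau(z_n)$ tend to $c$. It also shows that it is not enough for the first quotient to stay below a positive constant, however small.

Let us check that Theorem \ref{thm:main} contains the theorem of \cite{D2}. A thick sequence has a subsequence on which $\tau$ is bounded away from $0$, and \eqref{eqn:old} gives $\om_{z_n}(\tE)\to0$ and $\limsup\kappa(z_n)\le0$. So \eqref{eqn:new} holds on that subsequence. Next, if $a\ne b$ are any two zeros, then
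\begin{equation}\label{eqn:taulow}
\f{\tau(a)^2}3\ge1-\Big(\f{\tau(a)}{\sinh\tau(a)}\Big)^2\ge1-\Big|\f{a-b}{1-\bar ba}\Big|^2\ge c_b(1-|a|)
\end{equation}
with $c_b>0$. Hence \eqref{eqn:new} holds, with no thickness assumption, whenever $\om_{z_n}(\tE)$ and $\max(\kappa(z_n),0)$ are $o(\sqrt{1-|z_n|})$. If $\ze$ is interior to $\E$ up to a null set, both are $O(1-|z_n|)$, and this covers the remaining case.

Part (a) is classical when $f'\in H^1$ (Caughran \cite{C}) and when $f$ is inner (Ahern and Clark \cite{AC}). In \cite{D2} it is deduced from the latter result by means of the hypotheses on $B'$, $S'$ and $F'$.

Like \eqref{eqn:old}, condition \eqref{eqn:new} refers to the values of $|f'|$ on $\tE$. Our other results do not. For an arbitrary self-map $f$, let $K(f)$ consist of the zeros of $f'$ in $\D$, together with those $\xi\in\T$ that lie in no open arc across which $f$ extends analytically with $|f|=1$ on the arc. For distinct $a,b\in\D$, put
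$$\Pi(a,b):=\Big\{z\in\ov\D:\ \f{1-|a|^2}{|1-\bar az|^2}>\f{1-|b|^2}{|1-\bar bz|^2}\Big\}.$$
This is the set of points hyperbolically closer to $a$ than to $b$, with the open arc $\{P_a>P_b\}$ adjoined.

\begin{thm}\label{thm:bis}
Let $f$ be a self-map with $f(a)=f(b)$, where $a\ne b$. Then either $K(f)$ meets both $\Pi(a,b)$ and $\Pi(b,a)$, or $K(f)$ is a nonempty subset of the closure of the geodesic that separates them.
\end{thm}

The second alternative occurs for $f(z)=z^2$. If $f(0)=0$, the theorem provides, for every zero $a\ne0$, a point $z\in K(f)$ with $|1-\bar az|\le\sqrt{1-|a|^2}$. The closest result known to us is Ivrii's \cite[Section 3]{I2}: if an inner function fixing $0$ has its critical structure in a Korenblum star, then its zeros lie in a star of order $4$, with a parameter depending on the critical mass. The estimate above gives order $2$ with an absolute parameter. For the problem at hand, we get the following.

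\begin{cor}\label{cor:geom}
Let $f\in\cS(\E)$, and let $\{z_n\}$ be zeros of $f$ tending to $\ze\in\T$. If $f$ has a zero $b$ such that $P_{z_n}\le P_b$ a.e.\ on $\tE$ for all large $n$, then $\ze\in\si(J)$. In particular, $\ze\in\si(J)$ whenever
\begin{equation}\label{eqn:littleo}
1-|z_n|=o\big(\dist(z_n,\tE)^2\big).
\end{equation}
\end{cor}

For general $\E$, one cannot replace $o$ by $O$ in \eqref{eqn:littleo}; see Example 2. For an arc one can, and the resulting condition is also necessary.

\begin{thm}\label{thm:arc}
Let $\E=\{e^{i\theta}:0\le\theta\le\theta_0\}$ with $0<\theta_0<2\pi$, and let $\{z_n\}\subset\D$ tend to $1$. The following are equivalent.

{\rm (i)} If $f\in\cS(\E)$ vanishes at infinitely many $z_n$, then $1\in\si(J)$.

{\rm (ii)} If $f\in\cS(\E)$ vanishes at infinitely many $z_n$, then $f'$ is not outer.

{\rm (iii)} We have $\im z_n>0$ for all large $n$, and
\begin{equation}\label{eqn:sup}
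\sup_n\f{1-|z_n|^2}{|1-z_n|^2}<\infty.
\end{equation}
\end{thm}

By comparison, \cite[Theorem 1.4]{D2} requires the terms in \eqref{eqn:sup} to have a finite \emph{sum}. It further assumes that $\{z_n\}$ is thick and is the whole zero set, that $B'\in\cN^+$, and that $F'$ is in the disk algebra. We do not have a necessary and sufficient condition of this kind for an arbitrary measurable set.

Theorem \ref{thm:main} is proved in Section 2, Theorem \ref{thm:bis} and its corollary in Section 3, and Theorem \ref{thm:arc} in Section 4. The examples are in Section 5.

\section{Proof of Theorem \ref{thm:main}}

\subsection*{The singular factor}
Let $\mu$ and $\nu$ be the singular measures of $S$ and $J$, and let $\mu-\nu=\mu_1-\nu_1$ be the Jordan decomposition. Assuming that $\mu_1\ne0$, we shall contradict the integrability of $\log|f|$. Fix a compact set $X\subset\T$ such that $m(X)=\nu_1(X)=0$ and $\mu_0:=\mu_1|_X\ne0$. We claim that, for every $\eps>0$, there is a positive measure $\beta$ on $\T$ with $\|\beta\|<\eps$ and
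\begin{equation}\label{eqn:mu0}
P[\mu_0](z)\le P[\beta](z)+2\log\f1{1-|z|}+C_\eps,\qquad z\in\D.
\end{equation}

Indeed, $f'=S'BF+S(BF)'$ gives $|f'(z)|\le C|S(z)|(1-|z|)^{-2}$. If $b$ is the Blaschke factor of $f'$, with zeros $c_j$, it follows that
$$P[\mu_1]\le P[\nu_2]+\log\f1{|b|}+2\log\f1{1-|z|}+C,\qquad \nu_2:=\nu_1+\log^+\f1{|f'|}\,m.$$
Average this over the circle of pseudohyperbolic radius $\f12$ about $z$. The harmonic terms keep their values, and $\log(1-|z|)$ changes by $O(1)$. With $\rho_j=|z-c_j|/|1-\bar c_jz|$, the zero $c_j$ contributes $\min(\log2,\log1/\rho_j)$. For $c_j\ne0$, this is at most
$$1-\rho_j^2\le4(1-|c_j|^2)P_z(c_j/|c_j|).$$
Choose $N$ so that $4\sum_{j>N}(1-|c_j|^2)<\eps/2$ and $c_j\ne0$ for $j>N$, and choose an open set $O\supset X$ with $\nu_2(O)<\eps/2$. Put
$$\beta:=\nu_2|_O+4\sum_{j>N}(1-|c_j|^2)\delta_{c_j/|c_j|}.$$
The first $N$ zeros and the rest of $\nu_2$ make a bounded contribution near $X$, while $P[\mu_0]$ is bounded away from $X$. This proves \eqref{eqn:mu0}.

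For large $T$, the set $X_T:=\{\xi:\sup_rP[\mu_0](r\xi)>T\}$ has measure at least $c\|\mu_0\|/T$, with $c>0$ absolute. To see this, take the maximal dyadic arcs $I$ with $\mu_0(I)>C_0Tm(I)$, where $C_0$ is a large absolute constant. They lie in $X_T$, they satisfy $\mu_0(I)\le2C_0Tm(I)$, and they carry all of $\mu_0$ because it is singular.

The weak type inequality for the radial maximal function shows that $\sup_rP[\beta](r\xi)\le T/2$ off a set of measure $C\eps/T$. Also, $\log|f'|$ is majorized by the Poisson integral of an $L^1$ function, so $\sup_r|f'(r\xi)|\le e^{T/10}$ off a set of measure $o(1/T)$. Fix a small $\eps$. For all large $T$, both bounds then hold on a subset of $X_T$ of measure at least $c'/T$, where $c'>0$.

Take $\xi$ in this subset and $r$ with $P[\mu_0](r\xi)>T$. Since $\mu_0\le\mu$, we have $|f(r\xi)|\le e^{-T}$. By \eqref{eqn:mu0}, $1-r\le e^{-T/5}$ if $T$ is large. Integrating $f'$ along the radius, we get $|f(\xi)|\le2e^{-T/10}$. Thus
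$$m\{\log1/|f|\ge T/10-\log2\}\ge c'/T$$
for all large $T$. This is impossible, because $\log|f|\in L^1$, and (a) follows.

\subsection*{The zeros}
For a self-map $g$, we set
$$\la(z)=\f2{1-|z|^2},\qquad\la_g=\f{2|g'|}{1-|g|^2},\qquad v=v_g=\log\f\la{\la_g}\ge0.$$
Away from the critical points of $g$,
\begin{equation}\label{eqn:curv}
\Delta\log\la_g=\la_g^2,\qquad\Delta v=\la^2(1-e^{-2v}).
\end{equation}
Define $t=t_g\ge0$ by $v=\ell(t)$, where $\ell(t):=\log(\sinh t/t)$. For $\xi\in\T$, let $g^\#(\xi)$ be the modulus of the Carath\'eodory angular derivative, with $g^\#(\xi)=\infty$ if there is none. If $g(0)=0$, then $g^\#\ge1$.

Part (b) rests on the following estimate. \emph{For every $\eps>0$ there is an $s>0$ such that all locally univalent self-maps $g$ with $g(0)=0$ satisfy}
\begin{equation}\label{eqn:key}
t_g(0)\le(1+2\eps)\Big\{\int_\T\min(\log g^\#,s)\,dm+\log\f1{|g'(0)|}\Big\}.
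\end{equation}
We first derive (b), and then prove \eqref{eqn:key}.

Suppose that $\ze\notin\si(J)$. Let $V$ be the intersection of $\D$ with a small disk about $\ze$, so that $J$ has no zeros in $V$. Let $a=z_n$ with $n$ large; then $\log1/|J(a)|=O(1-|a|)$. Put $\ph(z)=(a-z)/(1-\bar az)$ and $f_a=f\circ\ph$. Let $\chi$ map $\D$ conformally onto $\ph(V)$ with $\chi(0)=0$, and put $g=f_a\circ\chi$. This $g$ is locally univalent and fixes $0$. Since $|g'(0)|\le|f_a'(0)|\le(1-|a|^2)|B'(a)|$, we have $t_g(0)\ge\tau(a)$.

On $\D\setminus V$ we have $1-|\ph|=O(1-|a|)$, so Schwarz's lemma gives $\log1/|\chi'(0)|=O(1-|a|)$. Let $I$ be the largest open arc that $\chi$ maps into $\T$. Then $m(\T\setminus I)$ is the harmonic measure of $\D\cap\partial V$ in $V$ at $a$, which is also $O(1-|a|)$. On $I$, we have $|\chi'|\ge1$ and $g^\#\le(f_a^\#\circ\chi)|\chi'|$. Moreover,
$$\int_I\log|\chi'|\,dm\le\int_I(|\chi'|-1)\,dm\le m(\T\setminus I).$$
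A change of variable now yields
\begin{align*}
\int_\T\min(\log g^\#,s)\,dm&\le\int_\T\min(\log f_a^\#,s)\,dm+(s+1)m(\T\setminus I)\\
&\le\int_\E\log\f{|f'|}{P_a}\,d\om_a+s\,\om_a(\tE)+O(1-|a|).
\end{align*}
Here we used that $f_a^\#\circ\ph=|f'|/P_a$ a.e.\ on $\E$. Since $\int_\T\log P_a\,d\om_a=-\log(1-|a|^2)$, the factorization of $f'$ shows that
$$\int_\E\log\f{|f'|}{P_a}\,d\om_a=\log|f_a'(0)|+\log\f1{|J(a)|}+\kappa(a).$$
Inserting all this into \eqref{eqn:key}, we obtain
$$\tau(a)\le(1+2\eps)\big\{\kappa(a)+s\,\om_a(\tE)\big\}+O(1-|a|).$$
By \eqref{eqn:taulow}, the last term is $o(\tau(a))$. The first condition in \eqref{eqn:new} therefore gives $\liminf\kappa(z_n)/\tau(z_n)\ge1/(1+2\eps)$. As $\eps$ is arbitrary, this contradicts the second condition.

\subsection*{Proof of \eqref{eqn:key}}
We may assume that $g$ is not an automorphism, so that $t>0$. The first step is to show that
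\begin{equation}\label{eqn:grad}
|\nabla t|\le\la t,\qquad\text{and $t$ is subharmonic.}
\end{equation}
This holds for every locally univalent self-map, regardless of $g(0)$. The argument is in the spirit of Ahlfors' lemma and of Modica's gradient bound \cite{Mo}.

Put $p(t)=t\ell'(t)=t\coth t-1$. Note that $t^2\ell''=1-e^{-2\ell}$, and let
$$A(t):=\f{t\ell''}{\ell'}=\f{1-e^{-2\ell}}p>0.$$
The function $p$ increases, and $p\le t^2/3\le e^{2\ell}-1$. Hence
\begin{equation}\label{eqn:A}
\f{tA'}A\le\f{2p}{e^{2\ell}-1}\le2.
\end{equation}
With $\Lambda:=|\nabla\log t|$, the second equation in \eqref{eqn:curv} becomes
\begin{equation}\label{eqn:lapt}
\Delta t=tA(t)(\la^2-\Lambda^2).
\end{equation}
So it is enough to prove that $\Lambda\le\la$.

In doing so, we may replace $g$ by $g(rz)$ and let $r\to1$ afterwards. Then $v-\log\la$ is smooth on $\ov\D$, and $\Lambda/\la=|\nabla v|/(\la p(t))$ tends to $0$ at $\T$. Suppose its maximum exceeds $1$. Near a maximum point, put $R=\la^2/\Lambda^2<1$ and $k=1+A(t)(1-R)$. By \eqref{eqn:lapt}, $\Delta\log t=-k\Lambda^2$. We apply to $\phi=\log t$ the planar identity
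$$\Delta\log|\nabla\phi|=4\re\partial_z\Big(\f{\phi_{z\bar z}}{\phi_z}\Big)=\operatorname{div}\Big(\f{\Delta\phi}{|\nabla\phi|^2}\nabla\phi\Big).$$
At the maximum point $\nabla R=0$, and there we find
$$\Delta\log\Lambda=\Lambda^2\big\{k^2-tA'(1-R)\big\}\ge\Lambda^2\big\{1+(2A-tA')(1-R)\big\}\ge\Lambda^2,$$
by \eqref{eqn:A}. Hence $\Delta\log(\Lambda/\la)\ge\Lambda^2-\la^2>0$, which cannot happen at a maximum. This proves \eqref{eqn:grad}.

Now let $g(0)=0$. Choose $C_\eps>0$ so that $t\le(1+\eps)\ell(t)+C_\eps$ for all $t\ge0$, and then $s$ so that
\begin{equation}\label{eqn:s}
C_\eps+(1+\eps)s<(1+2\eps)(s-2).
\end{equation}
Put $U=P[\min(\log g^\#,s)]\ge0$ and $Q=(1-|g|^2)/(1-|z|^2)$, so that $v=\log Q-\log|g'|$. Following \cite{D1,D2}, we use Julia's lemma to control $Q$; compare also \cite[Lemma 2.1]{BN}. It gives
$$g^\#(\xi)\ge\f{(1-|g(z)|)^2}{1-|g(z)|^2}P_z(\xi)\ge Q(z)\,\f{(1-|z|^2)^2}{4|\xi-z|^2}.$$
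The last fraction is at most $1$, and its logarithm has $\om_z$-mean $-\log4$. Therefore $U\ge\min(\log Q,s)-\log4$. In particular, $\log Q\le s$ wherever $U\le s-2$.

The function
$$H:=t+(1+\eps)\log|g'|-(1+2\eps)U$$
is subharmonic by \eqref{eqn:grad}, and
\begin{equation}\label{eqn:H}
H\le C_\eps+(1+\eps)\log Q-(1+2\eps)U.
\end{equation}
Thus $H$ is bounded above on $\{U\le s-2\}$ and, by \eqref{eqn:s}, negative on $\{U=s-2\}$. Define $H_0$ to be $\max(H,0)$ on $\{U<s-2\}$ and $0$ elsewhere. Then $H_0$ is bounded and subharmonic in $\D$.

For almost every $\xi$, we have $U(r\xi)\to\min(\log g^\#(\xi),s)$. If $\log g^\#(\xi)\ge s$, then $H_0(r\xi)=0$ for $r$ near $1$. Otherwise, $Q(r\xi)$ and $|g'(r\xi)|$ both tend to $g^\#(\xi)$ by the Julia--Carath\'eodory theorem. In that case $t(r\xi)\to0$ and $H(r\xi)\to-\eps\log g^\#(\xi)\le0$. So $H_0$ has radial limit $0$ almost everywhere, and hence $H_0\equiv0$.

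It follows that $H(0)\le0$ if $U(0)<s-2$. If $U(0)\ge s-2$, the same follows from \eqref{eqn:H} and \eqref{eqn:s}, since $Q(0)=1$. The inequality $H(0)\le0$ implies \eqref{eqn:key}, and the theorem is proved.

\section{Proofs of Theorem \ref{thm:bis} and Corollary \ref{cor:geom}}

The set $K(f)$ is nonempty. Otherwise $f$ would be a finite Blaschke product without critical points, and hence injective. So it suffices to show that if $K(f)$ misses $\Pi(a,b)$, then it misses $\Pi(b,a)$.

We use a reflection argument of the kind found in the moving plane method \cite{GNN} and in Minda's work on the hyperbolic metric \cite{Mi}. Our claim is this: \emph{if $f$ is a self-map and $K(f)$ misses an open hyperbolic half-plane $\Pi$ together with its open boundary arc, then}
\begin{equation}\label{eqn:refl}
v_f(z)\le v_f(z^*),\qquad z\in\Pi,
\end{equation}
\emph{where $z^*$ is the reflection of $z$ in the geodesic bounding $\Pi$.}

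By conformal invariance, we may take $\Pi$ to be the upper half-disk $\D_+$, so that $z^*=\bar z$. Put
$$u(z):=v_f(z)-v_f(\bar z)=\log\f{\la_f(\bar z)}{\la_f(z)},\qquad z\in\D_+.$$
Off the discrete set where $u=-\infty$, \eqref{eqn:curv} gives
\begin{equation}\label{eqn:u}
\Delta u=\la_f^2(e^{2u}-1).
\end{equation}
We have $u\le v_f$, and $v_f\to0$ at each point of the open upper semicircle. Also, $u\to0$ at each $x\in(-1,1)$, as one sees by writing $f'(z)=(z-x)^kh(z)$ with $h(x)\ne0$. Hence $u^+=\max(u,0)$, extended by zero, is subharmonic in $\C\setminus\{\pm1\}$.

Since the circular means of $\log|f'|$ increase, those of $v_f$ are at most $\log\f1{1-r}+C$ for $r\ge\f12$. If $\rho=\dist(z,\{\pm1\})$ is small, averaging over the disk of radius $\rho/2$ about $z$ gives
$$u^+(z)\le\f C{\rho^2}\int_{1-2\rho<|w|<1}v_f\,dA\le\f C\rho\log\f1\rho.$$
The map $W=(1+z)/(1-z)$ takes $\D_+$ onto the first quadrant. By the last estimate and the maximum principle, $u^+$ is majorized there by every positive multiple of the harmonic function
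$$\big(|W|^{3/2}+|W|^{-3/2}\big)\cos\tfrac32\big(\arg W-\tfrac\pi4\big).$$
So $u^+=0$, which is \eqref{eqn:refl}.

To prove the theorem, we may assume that $a\in\D_+$, $b=\bar a$ and $f(a)=f(\bar a)=0$. By \eqref{eqn:u}, $\Delta u\ge2\la_f^2u$. The strong maximum principle then shows that either $u\equiv0$ or $u<0$ throughout $\D_+$. In the first case, $f(z)$ and $\ov{f(\bar z)}$ induce the same metric, so they differ by postcomposition with an automorphism of $\D$. Then $K(f)$ is symmetric about $\R$, and we are done. It remains to exclude the second case, in which
\begin{equation}\label{eqn:strict}
\la_f(\bar z)<\la_f(z),\qquad z\in\D_+.
\end{equation}

The map $f$ is locally univalent in $\D_+$. If every segment $[0,w]$ with $w\in\D$ lifted to a path in $\D_+$ starting at $a$, then $f$ would have a holomorphic right inverse $\D\to\D_+$. By the Schwarz--Pick lemma, this inverse would be an automorphism of $\D$, which is absurd. So there is a $w_0\in\D\setminus\{0\}$ such that $[0,w_0)$ has such a lift $\gamma$, but $[0,w_0]$ does not.

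The cluster set of $\gamma$ at its end is connected. It avoids the open upper semicircle, where $|f|=1$, so it lies in the countable set $f^{-1}(w_0)\cup\{\pm1\}$. It is thus a single point $x$. Since the lift does not extend, $x\in[-1,1]$.

The reflected path $\bar\gamma$ also ends at $x$. Its image under $f$ starts at $0$ and, by \eqref{eqn:strict}, is hyperbolically shorter than the geodesic segment $[0,w_0]$. So $f$ has a limit $w_1\ne w_0$ along $\bar\gamma$. If $|x|<1$, this contradicts continuity. If $x=\pm1$, it contradicts Lindel\"of's theorem, by which a bounded holomorphic function has at most one asymptotic value at a boundary point. Theorem \ref{thm:bis} is proved.

\medskip
Before turning to the corollary, we record a fact about self-maps with $f'\in\cN^+$:
\begin{equation}\label{eqn:reg}
\text{if $|f|=1$ a.e.\ on an open arc $\Gamma\subset\T\setminus\si(J)$, then $K(f)\cap\Gamma=\emptyset$.}
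\end{equation}
Indeed, Theorem \ref{thm:main} with $\E=\Gamma$, and the remark after \eqref{eqn:taulow}, show that $BS$ is analytic across $\Gamma$. The same is true of $F$, by its integral representation.

Now assume the hypotheses of Corollary \ref{cor:geom}, and suppose that $\ze\notin\si(J)$. Let $O$ be a disk about $\ze$ that contains no zeros of $J$ and no points of $\si(J)$. For large $n$, the closure of $\Pi(z_n,b)$ lies in $O$. The arc $\{P_{z_n}>P_b\}$ lies in $\E$ up to a null set, so $K(f)$ misses $\Pi(z_n,b)$ by \eqref{eqn:reg}. By Theorem \ref{thm:bis}, $K(f)$ is then a nonempty subset of $O$ with at most two points on $\T$. The latter property makes $f$ inner, and now \eqref{eqn:reg} gives $K(f)\cap O=\emptyset$, a contradiction. Finally, \eqref{eqn:littleo} implies that $P_{z_n}\to0$ uniformly on $\tE$, so in that case any zero $b$ will do.

\section{Proof of Theorem \ref{thm:arc}}

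We work in the upper half-plane $\HH$, with the coordinate
$$Z=i\,\f{1+\bar z}{1-\bar z}-\cot\f{\theta_0}2=\f{2\im z}{|1-z|^2}-\cot\f{\theta_0}2+i\,\f{1-|z|^2}{|1-z|^2},$$
and replace $f$ by the holomorphic function $\tilde f(Z)=\ov{f(z)}$. The point $1$ goes to $\infty$, the interior of $\E$ to $\R_+=(0,\infty)$, and $z_n$ to $Z_n=x_n+iy_n$. Condition (iii) says that $x_n\to+\infty$ and $y_n=O(1)$. The function $f'$ is outer if and only if $\tilde f'$ is. The quantities $v$ and $t$ are conformally invariant, with $\la=1/y$ on $\HH$. It is clear that (i) implies (ii).

\subsection*{(iii) implies (i)}
We may assume that $f$ vanishes at every $z_n$. Suppose that $1\notin\si(J)$. For large $R$, the function $\tilde f$ is locally univalent in $\{Z\in\HH:|Z|>R\}$ and, by \eqref{eqn:reg}, analytic across $(R,\infty)$. The map $W=Z+R^2/Z-2R$ takes this domain onto $\HH$. Put $g(W)=\tilde f(Z)$ and write $W=x+iy$.

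Then $g:\HH\to\D$ is locally univalent, analytic across $\R_+$ and unimodular there. It has zeros $W_n$ with $\re W_n\to+\infty$ and $\im W_n=O(1)$. Julia's lemma gives $|g'(x)|\ge2\im W_n/|x-W_n|^2$ for $x>0$. Consequently,
\begin{equation}\label{eqn:big}
\int_1^\infty|g'(x)|\,dx=\infty\qquad\text{and}\qquad\limsup_{x\to+\infty}|g'(x)|>0.
\end{equation}
We shall reach a contradiction by proving that $g'(x)\to0$.

Let $q$ be half the Schwarzian derivative of $g$; it is real on $\R_+$. The functions $Y_1=(g')^{-1/2}$ and $Y_2=gY_1$ solve
\begin{equation}\label{eqn:ode}
Y''+qY=0
\end{equation}
and have Wronskian $1$. On $\R_+$ they have equal moduli, so $|g'|^{1/2}\le|Y_1'|+|Y_2'|$ there. It thus suffices to show that $Y'(x)\to0$ for every solution of \eqref{eqn:ode}. This is a statement of Armellini--Tonelli--Sansone type, and we derive it from the following three properties of $q$ on $\R_+$.

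\smallskip
(Q1) $q$ is positive and nonincreasing, and $x^4q(x)$ is nondecreasing.

(Q2) $q(x)\to0$ as $x\to+\infty$.

(Q3) If $x_0^2q(x_0)\ge\f14$ and $L=q(x_0)^{-1/2}$, then $|q'(x')|\le C|q'(x)|$ whenever $x,x'\ge x_0$ and $|x-x'|\le L$. The constant $C$ is absolute.

\smallskip
Assume these for the moment. By \eqref{eqn:big}, $g(x)$ winds around $\T$ infinitely often, so the solution $Y_1-Y_2$ has arbitrarily large zeros. Sturm comparison with $Y''+Y/(4x^2)=0$ shows that there are arbitrarily large $x_0$ as in (Q3).

For a solution $Y$, put $M=|Y'|^2+q|Y|^2$. Then $M'=q'|Y|^2$, so $M$ decreases to a limit $M_\infty\ge0$. On $[x_0,\infty)$ we have $|Y''|\le L^{-2}|Y|$. Rescaling the inequality $\|Y\|_{C^1}\le C(\|Y\|_{L^2}+\|Y''\|_{L^2})$ from the unit interval, we get
$$\int_x^{x+L}|Y|^2\ge cL^3M(x)\ge cL^3M_\infty,\qquad x\ge x_0.$$
Together with (Q3), this gives
$$M(x)-M(x+L)\ge c'L^2\big(q(x)-q(x+L)\big)M_\infty,$$
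with $c'>0$ absolute. Summing over $x=x_0+jL$, $j\ge0$, and using (Q2), we obtain $M(x_0)-M_\infty\ge c'M_\infty$. Letting $x_0\to\infty$ shows that $M_\infty=0$. Hence $Y'\to0$, as required.

We now verify (Q1). Write $v=v_g$ and $t=t_g$. The function
$$\rho:=ye^v=\f{1-|g|^2}{2|g'|}=\f{|Y_1|^2-|Y_2|^2}2$$
is real analytic near $\R_+$. It is odd in $y$ by Schwarz reflection, $\rho_y=1$ on $\R_+$, and $\partial_W^2\rho=-q\rho$. Comparing coefficients gives $\rho=y+\f23q(x)y^3+O(y^5)$. Thus $v$ is even in $y$, and
\begin{equation}\label{eqn:exp}
v=\tfrac23q(x)y^2+O(y^4),\qquad\lim_{y\to0^+}t/y=2\sqrt{q(x)}.
\end{equation}
By \eqref{eqn:grad}, $t/y$ is nonincreasing in $y$. Since $t>0$, it follows that $q>0$ and
\begin{equation}\label{eqn:pot}
1-e^{-2v}\le t^2/3\le\tfrac43q(x)y^2,\qquad x,y>0.
\end{equation}
Applying \eqref{eqn:refl} to the half-planes $\{x>x_1\}$ with $x_1>0$, we get $v_x\le0$ in the first quadrant. By \eqref{eqn:exp}, $q$ is nonincreasing. The same reasoning applies to $\ov{g(1/\ov W)}$, for which $q(x)$ is replaced by $x^{-4}q(1/x)$. This proves (Q1).

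For (Q3), consider $\Psi:=-v_x/y^2\ge0$ in the first quadrant. It extends across $\R_+$ as a real analytic function that is even in $y$, and $\Psi(x,0)=\f23|q'(x)|$. Differentiating \eqref{eqn:curv} in $x$ yields
$$\Psi_{xx}+\Psi_{yy}+\f4y\Psi_y+V\Psi=0,\qquad V:=\f{2(1-e^{-2v})}{y^2}.$$
In other words, $\Psi(x,|\mathbf y|)$ is a smooth nonnegative solution of $\Delta\Psi+V\Psi=0$ on $\R_+\times\R^5$. In the situation of (Q3), $L/4\le x_0/2$. By (Q1) and \eqref{eqn:pot}, for $x\ge x_0-L/4$ we have
$$0\le V\le\tfrac83q(x_0/2)\le\tfrac{128}3L^{-2}.$$
Harnack's inequality \cite[Theorem 8.20]{GT} states that a nonnegative solution in a ball of radius $4r$ has comparable values in the concentric ball of radius $r$, with a constant depending only on the dimension and on a bound for $r^2|V|$. Applying it with $r=L/16$ along the half-line $\{x\ge x_0,\ \mathbf y=0\}$ gives (Q3).

It remains to prove (Q2). Near the point $1$, the function $|J|$ is bounded below, so
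$$v_f\le\log\f1{1-|z|}+P\big[\log^+(1/|f'|)\big]+C.$$
Split $\log^+(1/|f'|)$ into a bounded function and one of small $L^1$ norm. This shows that the area integral of $v_f$ over $\{z\in\D:|z-1|<\delta\}$ is $o(\delta)$ as $\delta\to0$. Further,
$$v_g(W)-v_f(z)=\log\f{|1-R^2/Z^2|}{1-R^2/|Z|^2}$$
is bounded for large $|W|$. On the half-disk $\{W\in\HH:|W-x|<x/2\}$ we have $|z-1|\le C/x$, and the Jacobian of $W\mapsto z$ is comparable to $x^{-4}$ in modulus. Hence the mean of $v$ over this half-disk is $o(x)$. The same holds for $t$, since $t\le2v+C$.

By \eqref{eqn:grad} and \eqref{eqn:exp}, the extension of $t$ by zero is subharmonic in $\{|W-x|<x/2\}$. So its maximum on $\{|W-x|\le x/4\}$ is $o(x)$. Comparison with the harmonic measure of the semicircle in this smaller half-disk gives $t(x+iy)\le o(x)\cdot Cy/x$ for $0<y<x/4$. In view of \eqref{eqn:exp}, this proves (Q2).

\subsection*{(ii) implies (iii)}
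Suppose that (iii) fails. Then, along a subsequence, $y_n\to\infty$ or $\arg Z_n\to\pi$. Passing to a further subsequence, we have either
\begin{equation}\label{eqn:caseA}
y_n\to\infty\qquad\text{and}\qquad\arg Z_n\cdot\log|Z_n|\to0,
\end{equation}
or else $\arg Z_n\cdot\log|Z_n|\ge c>0$.

Assume \eqref{eqn:caseA} first. For parameters $\alpha_k\in[\f9{10},1]$ and $s_k\in[x_k,2x_k]$, put
$$h_k(Z):=\alpha_k\,\f{\log(1+Z/s_k)}{\arg(1+Z_k/s_k)},\qquad h:=\sum_kh_k.$$
All estimates below are uniform in the parameters. For large $j$ we have $s_j\arg(1+Z_j/s_j)\ge y_j/3$, so $|h_j(Z)|\le6|Z|/y_j$ when $|Z|\le x_j/2$. For fixed $j$ and $k\to\infty$, \eqref{eqn:caseA} gives $\im h_j(Z_k)\to0$ and $|h_j(Z_k)|=O(\log x_k)=o(x_k/y_k)$. After thinning the sequence, we may therefore assume that $\sum1/y_j<\infty$ and
$$0\le\sum_{j\ne k}\im h_j(Z_k)\le\f1{10},\qquad\sum_{j\ne k}|h_j(Z_k)|\le\f{x_k}{200y_k}$$
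for all $k$. The series for $h$ then converges locally uniformly off $(-\infty,0]$.

Since $\im h_k(Z_k)=\alpha_k$, we have $\im h(Z_k)\le1$ when $\alpha_k=\f9{10}$, and $\im h(Z_k)\ge1$ when $\alpha_k=1$. Also,
$$\re h_k(Z_k)=(\alpha_k+o(1))\,\f{x_k}{y_k}\Big(1+\f{s_k}{x_k}\Big)\log\Big(1+\f{x_k}{s_k}\Big).$$
Now $\f9{10}\cdot2\log2>1.247$ and $3\log\f32<1.217$. After discarding finitely many points, we thus have $\re h(Z_k)>1.24\,x_k/y_k$ when $s_k=x_k$, and $\re h(Z_k)<1.23\,x_k/y_k$ when $s_k=2x_k$. Since $x_k/y_k\to\infty$, we may also assume that some number $2\pi n_k$, with $n_k$ an integer, lies between these two bounds.

Apply the Poincar\'e--Miranda theorem to the first $N$ pairs $(\alpha_k,s_k)$, keeping the others fixed. It provides parameters for which
\begin{equation}\label{eqn:interp}
h(Z_k)=2\pi n_k+i
\end{equation}
for $k\le N$. The parameter space is compact in the product topology, and each $h(Z_k)$ is continuous on it. So \eqref{eqn:interp} can be achieved for all $k$ at once.

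The function
$$\tilde f:=\f{e^{ih}-e^{-1}}{1-e^{-1}e^{ih}}$$
maps $\HH$ into $\D$, is unimodular on $\R_+$, and vanishes at each $Z_k$. Its derivative is a constant multiple of $e^{ih}h'(1-e^{-1}e^{ih})^{-2}$. The first factor is outer, because $\im h$ is an increasing limit of bounded harmonic functions. The second is outer because $\im h'<0$, and the third is invertible in $H^\infty$. Thus (ii) fails.

In the remaining case, put $\eta(Z)=3+\log(1+\sqrt Z)$ and $h_0=\eta^3$. Since $0<\arg\eta<\pi/6$ on $\HH$, the function $h_0$ maps $\HH$ into $\HH$, and it maps $\R_+$ into $\R_+$. Its derivative is outer, being a product of functions with positive real part. For large $|Z|$, $\re\eta$ is comparable to $\log|Z|$ and $\im\eta$ to $\arg Z$. It follows that the points $h_0(Z_n)$ satisfy \eqref{eqn:caseA}. Construct $\tilde f$ for these points. Then $\tilde f\circ h_0$ has an outer derivative, for the same reasons as before, and again (ii) fails.

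\section{Two examples}

\noindent\textbf{Example 1.} To see that \eqref{eqn:new} is sharp, we use a slight variant of the functions in \cite[Section 4]{D2}. Fix $c>0$. Let $\Omega$ be either the quadrant $\{\re w<0,\ \im w<0\}$ or the strip $\{-L<\re w<0\}$ with $L\ge2c+1$. Let $h$ map $\D$ conformally onto $\Omega$, let $\E$ be the arc that goes to the imaginary axis, and put
$$f=\f{e^h+e^{-c}}{1+e^{-c}e^h}.$$
The function $e^h$ is outer because $h\in H^1$, and $h'$ is a product of powers of linear functions with no zeros in $\D$. So $f'$ is outer and $f\in\cS(\E)$. By Theorem \ref{thm:main}(a), $S=1$.

The zeros $z_k=h^{-1}(-c-(2k+1)\pi i)$ tend to a point of $\T$ as $k\to+\infty$. Write $\om_k=\om_{z_k}(\tE)$, and let $d_k$ be the distance from $h(z_k)$ to the line containing $h(\tE)$. For the quadrant, $\om_k\to0$ and $d_k\to\infty$. For the strip, $\om_k=c/L$ and $d_k=L-c$. The constants $C$ below depend only on $c$.

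On $\tE$ we have $|f|\ge1/C$ and $|f'|\ge|e^hh'|/C$. Comparing harmonic measure in $\Omega$ with that in a half-plane also gives $P_{z_k}\le2|h'|/d_k$ there. Since $\int_{\tE}(-\re h)\,d\om_{z_k}=c$, we obtain
$$\kappa(z_k)\le c+\om_k(C-\log d_k).$$
Next, Schwarz's lemma gives $(1-|z_k|^2)|h'(z_k)|\le2c$, whence $(1-|z_k|^2)|f'(z_k)|\le c/\sinh c$. Because $|F(z_k)|\ge C^{-\om_k}$, it follows that
$$\tau(z_k)\ge c-C\om_k$$
once $\om_k$ is small.

For the quadrant, we get $\limsup\kappa(z_k)\le c\le\liminf\tau(z_k)$. As $\si(J)=\emptyset$, Theorem \ref{thm:main} forces both sequences to tend to $c$. So the strict inequality in \eqref{eqn:new} cannot be weakened to $\le$. For the strip with $L$ large, we get
$$\sup_k\f{\om_k}{\tau(z_k)}\le\f2L\qquad\text{and}\qquad\sup_k\f{\kappa(z_k)}{\tau(z_k)}<1.$$
So no positive bound can replace the limit $0$ in \eqref{eqn:new}.

\medskip\noindent\textbf{Example 2.} We construct a set $\E$ and a function $f\in\cS(\E)$, with $f'$ outer, that has zeros $z_n\to\ze\in\T$ satisfying
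\begin{equation}\label{eqn:bigO}
1-|z_n|=O\big(\dist(z_n,\tE)^2\big).
\end{equation}

Let $\Omega$ be a simply connected domain with smooth boundary, obtained from $\HH$ by removing a bounded bump that meets $\R$ along $[1,2]$ and has $i$ in its interior. Let $\ph:\HH\to\Omega$ be the conformal map with $\ph(Z)=Z+O(1/Z)$ at $\infty$. Then $\im\ph\ge\im Z$, and $|\ph'|$ is bounded above and below. The function $k:=\ph-1/\ph-Z$ has positive imaginary part and a simple real pole, which we move to $0$ by translating the variable. Apart from the pole, $k$ is real on $\R\setminus I$, where $I$ is a compact interval with $0\notin I$. On $\HH$,
$$|k(Z)|\le\f C{|Z|},\qquad|k'(Z)|\le\f C{|Z|^2},\qquad|1+k'(Z)|\ge c>0.$$
The last bound holds because $1+w^{-2}$ stays away from $0$ on $\Omega$.

Put $x_n=2^{-n}$ and $d_n=\delta8^{-n}$, with $\delta>0$ small, and define
$$\Phi(Z):=Z+\sum_{n\ge1}d_n\,k\Big(\f{Z-x_n}{d_n}\Big).$$
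The disks $\{|Z-x_n|<x_n/4\}$ are disjoint. So, at any given point, all but at most one of the terms of the differentiated series add up to $O(\delta^2)$. It follows that $1/\Phi'$ is bounded. Also,
$$|\Phi'|^{1/3}\le1+C\sum_nd_n^{2/3}|Z-x_n|^{-2/3},$$
and the right-hand side has a harmonic majorant. Hence $\Phi'$ is outer. So is the derivative of $f:=(\Phi-i)/(\Phi+i)$, and $|f|=1$ almost everywhere off $\tE:=\bigcup_n(x_n+d_nI)$.

As $n\to\infty$, the functions $\Phi(x_n+d_n^2u)$ converge locally uniformly for $u\in\HH$ to $\beta-\alpha/u$. Here $-\alpha<0$ is the residue of $k$, and $\beta=\sum_jd_jk(-x_j/d_j)$ is real. By Hurwitz's theorem, $f$ has zeros $Z_n=x_n+O(d_n^2)$, and their distance to $\tE$ is comparable to $d_n$. Returning to the disk, we obtain \eqref{eqn:bigO}.

Thus \eqref{eqn:littleo} is sharp for general sets. Moreover, \eqref{eqn:bigO} gives $\om_{z_n}(\tE)=O(\sqrt{1-|z_n|})$ and keeps the kernels $P_{z_n}$ uniformly bounded on $\tE$. Both conditions in \eqref{eqn:old} therefore hold, the second by dominated convergence. So these two conditions do not suffice once thickness is dropped, whereas \eqref{eqn:new} suffices for thick and thin sequences alike.

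\end{document}
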